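\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title{Nonseparable quantum superintegrable systems of arbitrary order with potentials rational in one coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the nonseparable classical system of Post and Winternitz has a second superintegrable quantum counterpart. It has integrals of orders six and seven and, apart from polynomials in the Hamiltonian, none of order less than six. We obtain it from a classification, with no bound on the order of the integrals, of nonseparable quantum superintegrable systems that are rational in one Cartesian coordinate but not in both. The classification covers all such potentials of at most quadratic growth in that coordinate, and all but one case of higher growth. We also prove that the Holt potentials are not superintegrable at any order.
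\end{abstract}

\section{Introduction}

We study Hamiltonians
\begin{equation}\label{H}
H=\tfrac12(p_1^2+p_2^2)+V(x,y),\qquad p_1=-i\hbar\partial_x,\quad p_2=-i\hbar\partial_y,
\end{equation}
where $V$ is real and analytic on an open subset of the Euclidean plane $E_2$. An integral of motion is a differential operator commuting with $H$. The system is superintegrable if it has integrals $X,Y$ for which the products $H^aX^bY^c$ are linearly independent. Operators are treated as differential expressions, and adjoints are formal. The value $\hbar=0$ stands for classical mechanics, where integrals are polynomials in the momenta that Poisson commute with $H$.

Systems with second order integrals go back to \cite{FMSUW} and allow separation of variables; see \cite{MPW} for a review. The classification results at arbitrary order in \cite{EWY,ELW,MP} also assume separation. Post and Winternitz \cite{PW} showed that it can fail. The Hamiltonian $H_0$ with potential
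\begin{equation}\label{V0}
V_0=\frac{\alpha y}{x^{2/3}}-\frac{5\hbar^2}{72x^2},\qquad \alpha\ne0,\quad x>0,
\end{equation}
has no nontrivial second order integral, but it has the integral
\[
X_0=3p_1^2p_2+2p_2^3+\tfrac92\alpha(x^{1/3}p_1+p_1x^{1/3})+3(V_0p_2+p_2V_0)
\]
and an independent one of order four. The same holds for $\hbar=0$. They found \eqref{V0} by solving the third order determining equations for potentials linear in $y$. They left open whether a related potential of Drach and Holt \cite{Holt}, quadratic in $y$, is superintegrable. The classical limit of \eqref{V0} was later derived as a common limit of the integrable Holt potentials \cite{CCR}.

Here we remove the bound on the order and allow rational dependence on $y$. This leads to the potential
\begin{equation}\label{Vstar}
V_*=\frac{\alpha y}{x^{2/3}}-\frac{5\hbar^2}{72x^2}+\frac{2\hbar^2(3x^2-2y^2)}{(3x^2+2y^2)^2},
\end{equation}
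which we have not found in the literature. It is superintegrable, has the same classical limit as \eqref{V0}, and has no nontrivial integral of order five or less (Theorem~\ref{T1}). Within our Ansatz, the only other nonseparable superintegrable potentials that are not rational are \eqref{V0} and a family of resonant deformations of it (Theorem~\ref{T2}).

Several of the tools are borrowed. The use of leading terms and of exponents of self-similar solutions follows Ziglin \cite{Zig} and Yoshida \cite{Yos}. The condition that we find at the poles is the locus condition of \cite{DG,CFV,BC}, where it is used to construct intertwining operators; for $\alpha=0$, \eqref{Vstar} is a deformed Calogero--Moser potential of the kind studied in \cite{CFV,BC}. Section~4 uses coupling constant metamorphosis \cite{HGDR,KMP}, which underlies the known correspondence between the Holt and H\'enon--Heiles systems \cite{Hie83}.

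\section{Integrals of arbitrary order}

\subsection{Determining equations and their limits}

We identify an operator with its Weyl symbol $Z(x,y,p_1,p_2)$ and put $\cD=\bp\cdot\nabla$. Then $[H,Z]=0$ is equivalent to $\cL Z=0$, where
\begin{equation}\label{det}
\cL=\cD-\sum_{|\mu|\ \mathrm{odd}}\frac{(i\hbar/2)^{|\mu|-1}}{\mu!}\,(\partial^\mu V)\,\partial_p^\mu .
\end{equation}
More generally, consider any operator
\begin{equation}\label{gen}
\cL=\cD+\sum_{|\mu|\ge1}c_\mu(x,y)\,\partial_p^\mu
\end{equation}
with coefficients holomorphic on a ball in $\C^2$. Solutions of $\cL Z=0$ are always polynomial in $\bp$, and their degree in $\bp$ is their order. We call $\cL$ \emph{large} if, for some $C>0$ and all $N$, the solutions of order at most $N$ span a space of dimension at least $CN^3$. Two elementary facts will be used repeatedly.

\emph{Counting.} A space of polynomials of degree at most $N$ in three variables, of dimension greater than $(N+1)^2$, contains three algebraically independent elements. Indeed, the exponents of its leading monomials cannot lie in a plane. The leading (highest order) part of a solution is annihilated by $\cD$, so it is a polynomial in $p_1,p_2$ and $L_3=xp_2-yp_1$. A large operator therefore has three solutions with independent leading parts. In particular, $H$ is superintegrable if and only if \eqref{det} is large, and the integrals can then be chosen Hermitian.

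\emph{Successive integration.} Only the term $p_2\partial_y$ of $\cL$ raises the degree in $p_2$. The coefficients of descending powers of $p_2$ in a solution are thus obtained by successive integrations in $y$. If the $c_\mu$ are polynomial in $y$, so is every solution. The same argument applies to $p_1$ and $x$.

\begin{lemma}\label{lim}
Solutions of $\cL Z=0$ continue analytically along any path on which the $c_\mu$ do. Suppose that operators $\cL^{(k)}$ are large with a common constant $C$, and that their coefficients converge locally uniformly to those of $\cL$. Then $\cL$ is large, and it has three functionally independent solutions that are limits of solutions for a subsequence of the $\cL^{(k)}$.
\end{lemma}

\begin{proof}
Write $Z=\sum_{j\le N}Z_j$ with $Z_j$ homogeneous of order $j$. The equation expresses $\cD Z_j$ through the $Z_i$ with $i>j$. Elements of $\ker\cD$ of order $j$ have degree at most $j$ in $(x,y)$. Hence the $(j+1)$th derivatives of $Z_j$ are fixed linear combinations of the $j$th derivatives of $\cD Z_j$. The derivatives of each $Z_j$ up to the $j$th therefore satisfy a closed linear first order system, with coefficients depending continuously on the $c_\mu$. This gives the continuation. For the rest, choose bases of solutions with orthonormal initial data at a point, pass to a convergent subsequence, and apply the counting argument.
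\end{proof}

The form \eqref{gen} and largeness are preserved, after division by $\lambda_0$, by the rescalings
\begin{equation}\label{scal}
x\to x_0+\lambda_1x,\qquad y\to y_0+\lambda_2y,\qquad p_j\to\lambda_0\lambda_jp_j .
\end{equation}
For example, suppose that $H$ is superintegrable and that $\lambda^{-a}V(\bx_0+\lambda\bx)\to U(\bx)$ while $\lambda^{a+2}\to\infty$. The quantum terms disappear in this limit, so the classical operator with potential $U$ is large. We call $U$ a \emph{dilation limit} of $V$.

\subsection{The limiting equations}

The following three lemmas are proved in the Appendix. For a nonconstant holomorphic function $w$ and an integer $e\ge0$, put
\begin{equation}\label{delta}
\delta=p_1\partial_x+p_2\partial_y-w'(x)\,y^e\,\partial_{p_1}.
\end{equation}

\begin{lemma}\label{top}
Suppose that $\delta$ is large.
\begin{itemize}
\item[(i)] If $e=0$ and $w=x^a$, then $1/a\in\{1,2,3,\dots\}\cup\{-\frac12,-\frac32,\dots\}$.
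\item[(ii)] If $e\ge1$, then either $w$ is linear, or $e=1$ and $w=\alpha(x-x_0)^{-2/3}+\gamma$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{abel}
Fix integers $n\ge3$, $j\ge0$ and a constant $C\ne0$. Let $\phi(u)$ be holomorphic, and let $J\neq0$ and $G$ be polynomials in $\sigma$ and $du/d\sigma$ with coefficients holomorphic in $u$. Suppose that
\[
\frac{dJ}{d\sigma}=0,\qquad \frac{dG}{d\sigma}=J\,\phi(u)\,\sigma^j
\]
along all the curves $u=C\sigma^n+A\sigma+B$. Then $\phi$ is a polynomial.
\end{lemma}

\begin{lemma}\label{osc}
If $\omega,\omega',\epsilon$ are nonzero, then the vector field of the system
\begin{equation}\label{forced}
\ddot x=-\omega^2x+\epsilon\,y\,x^{-5/3},\qquad \ddot y=-\omega'^2y
\end{equation}
is not large.
\end{lemma}

\section{Potentials rational in $y$ that admit two integrals}

We now suppose that $H$ is superintegrable and that the coefficients of $H,X,Y$ are rational functions of $y$, with coefficients analytic in $x$. We shrink the range of $x$ when necessary. Write
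\begin{equation}\label{ans}
V=\sum_{j=0}^d w_j(x)y^j+T(x,y),\qquad T=O(1/y)\ \text{ as }y\to\infty,
\end{equation}
with $w_d\ne0$ if $d>0$. If $T=0$, the assumption on $X$ and $Y$ holds automatically, by successive integration. Let $e$ be the largest index for which $w_e$ is not constant, with $e=0$ if there is none. We exclude the single case
\begin{equation}\label{excl}
d=e+2\ge3 .
\end{equation}
Nothing is excluded when $d\le2$.

\subsection{The poles}

\begin{lemma}\label{poles}
The poles of $T$ lie on complex lines $\nu=y-kx-b=0$. The principal part on such a line is $T_\nu=\sum_{j=2}^nt_j(x)\nu^{-j}$, where $t_j$ is a polynomial of degree at most $j-2$. In particular $T$ is rational in $(x,y)$. Moreover:
\begin{itemize}
\item[(i)] the restriction of $(\partial_y-k\partial_x)(V-T)$ to the line has a primitive rational in $x$;
\item[(ii)] if $k^2\ne-1$, then $n=2$ and $(\partial_y-k\partial_x)(V-T_\nu)$ vanishes on the line.
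\end{itemize}
\end{lemma}

\begin{proof}
Let $\oint$ denote the residue in $t$ along a line $\bx+t\bp$, taken where it crosses a polar curve transversally at a generic point. Put $\{f,g\}=\nabla f\cdot\partial_pg-\partial_pf\cdot\nabla g$. For an integral $Z$ of order $N$, rational in $y$, equation \eqref{det} gives
\begin{equation}\label{three}
\cD Z_N=0,\qquad \cD Z_{N-2}=\{V,Z_N\},\qquad \cD Z_{N-4}=\{V,Z_{N-2}\}+\hbar^2\Pi(V,Z_N).
\end{equation}
Here $\Pi$ is the third order term of the Moyal bracket. Both $\{\,,\}$ and $\Pi$ are invariant under the free flow, which is linear and canonical.

Put $R_1=\oint V$. The second equation gives $\{R_1,Z_N\}=0$. This holds for three independent $Z_N$, so $R_1$ is a function of $\bp^2$. It is homogeneous of degree $-1$, and rational in $\bp$ when the crossing point is fixed. Hence $R_1=0$.

There is thus a local meromorphic $W$ with $\cD W=V$, and $Z_{N-2}-\{W,Z_N\}$ is constant along lines. Since $R_1=0$, the third equation gives $\oint\{V,\{W,Z_N\}\}=0$. By the Jacobi identity,
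\[
2\{V,\{W,Z_N\}\}=\{\{V,W\},Z_N\}+\cD\{W,\{W,Z_N\}\}.
\]
So $R_2=\oint\{V,W\}$ is also a function of $\bp^2$. We have $R_2=-\oint\nabla V\cdot\xi$, where $\xi=-\partial_pW$ satisfies $\cD^2\xi=\nabla V$. Any solution $\xi$ of this equation gives the same residue, because $\oint\nabla V=\nabla R_1=0$ and $\oint t\nabla V=\partial_pR_1=0$. Thus $R_2$ is rational in $\bp$ of degree $-3$, and $R_2=0$.

Now let the polar curve be $y=\varphi(x)$, with principal part $\sum_{j=1}^nt_j(y-\varphi)^{-j}$ and $t_n\ne0$. Take the line through $(\sigma,\varphi(\sigma))$ with $\bp=(1,\varphi'(\sigma)+m)$. Then $R_1$ is a polynomial in $1/m$, and the coefficient of $m^{1-2n}$ is $\binom{2n-2}{n-1}t_n(\varphi''/2)^{n-1}$. Hence $n\ge2$ and $\varphi''=0$. Now
\[
R_1=\sum_j\frac{t_j^{(j-1)}(\sigma)}{(j-1)!\,m^j},
\]
which gives the stated form of $T_\nu$.

Write $V=T_\nu+U$ and correspondingly $\xi=\xi_T+\xi_U$, with $\xi_T$ rational and decaying in $t$. The product $\nabla T_\nu\cdot\xi_T$ has one pole and is $O(t^{-4})$, so it has no residue. The two mixed terms have equal residues, by integration by parts. Therefore $\oint\nabla T_\nu\cdot\xi_U=0$. The coefficient of $m^{-n-1}$ in this equation gives
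\begin{equation}\label{locus}
(t_n\eta)^{(n)}=0,\qquad\text{where }\ \eta''(x)=(U_y-kU_x)\big|_{\nu=0}.
\end{equation}
Thus $\eta$ is rational. The gradients of the other principal parts have no residues along the line, so their contribution to $\eta''$ has a rational primitive. This proves (i).

If $k^2\ne-1$ and $n\ge3$, then a multiple of $(y-kx)^{-n}$ is a dilation limit at a generic point of the line. After a complex rotation this contradicts Lemma~\ref{top}(i). So $n=2$, and \eqref{locus} reads $\eta''=0$.
\end{proof}

This settles the case $e=0$. If some polar line has $k\ne0$, then $w_0$ is rational by (i), and so is $V$. Otherwise $T=T(y)$ by (ii), and $V$ separates in Cartesian coordinates.

\subsection{The polynomial part}

Let $e\ge1$. If $d>e+2$, apply \eqref{scal} with $\lambda_1=1$, $\lambda_2=\lambda\to\infty$ and $\lambda_0=\lambda^{d/2-1}$. The limit is the classical operator with potential $w_dy^d$, contrary to Lemma~\ref{top}(i). Hence $d\le e+1$.

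Give $x,y,p_1,p_2$ the weights $0,\,1,\,e/2,\,e/2+1$ and expand at $y=\infty$. Then
\[
\cL=\delta+\cL_1+\cL_2+\cdots,
\]
where $\delta$ is \eqref{delta} with $w=w_e$, and $\cL_i$ has weight $i$ less than $\delta$. The function $w_j$ first appears in $\cL_{e-j}$, through the term $-w_j'y^j\partial_{p_1}$. The function $T$ does not appear before $\cL_{e+1}$.

Let $\cR$ be the ring of polynomials in $y,p_1,p_2$ with coefficients holomorphic in $x$, and let $\cK\subset\cR$ be the kernel of $\delta$. For an integral $Z$ rational in $y$, let $Z^{(0)}$ be its part of highest weight and $Z^{(i)}$ the part of weight $i$ less. Then
\begin{equation}\label{rec}
\delta Z^{(i)}=-\cL_1Z^{(i-1)}-\dots-\cL_iZ^{(0)} .
\end{equation}
Since $\delta$ raises the order of a pole at $y=0$, we have $Z^{(0)}\in\cK$ and $Z^{(i)}\in\cR$ for $i\le e$.

Fixing the value of $x$ embeds $\cK$ in $\C[y,p_1,p_2]$. The weight of $H^aX^bY^c$ is $O(a+b+c)$, so by counting there are three algebraically independent elements of the form $Z^{(0)}$. Thus $\delta$ is large and Lemma~\ref{top}(ii) applies to $w_e$.

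Call $g\in\cR$ \emph{exact} if $Jg\in\delta\cR$ for some nonzero $J\in\cK$. The quotient of $\cR$ by the exact elements is a torsion-free $\cK$-module, and $\cK$ is algebraic over the ring generated by the $Z^{(0)}$. Differentiating a minimal polynomial gives the following principle.
\begin{itemize}
\item[$(*)$] A derivation from $\cK$ to this quotient that vanishes on all $Z^{(0)}$ is zero.
\end{itemize}
If $g$ is homogeneous, then $J$ can be chosen homogeneous, so we may set $p_2=1$ without making $J$ vanish.

\medskip\noindent\emph{Case 1: $w_e$ is linear.}
Suppose that $w_e,\dots,w_{j+1}$ are polynomials, with $j\ge0$. By \eqref{rec} and successive integration, $Z^{(0)},\dots,Z^{(e-j-1)}$ are polynomial in $x$. Every polynomial is exact, since $x$ is a polynomial in $y$ and $1/p_2$ along the trajectories of $\delta$. So \eqref{rec} with $i=e-j$ shows that $w_j'y^j\partial_{p_1}Z^{(0)}$ is exact.

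By $(*)$ we may replace $Z^{(0)}$ with $p_1p_2+w_e'y^{e+1}/(e+1)\in\cK$. Hence $w_j'y^j$ is exact. Lemma~\ref{abel}, with $u=x$, $\sigma=y$ and $n=e+2$, shows that $w_j$ is a polynomial. By induction, $V$ is rational.

\medskip\noindent\emph{Case 2: $e=1$ and $w_1=\alpha(x-x_0)^{-2/3}+\gamma$.}
Since $w_1'/w_1''$ is real, so is $x_0$. After a translation and a reflection we have $x_0=0$, $x>0$ and $\alpha,\gamma$ real. Let $c$ be the constant coefficient of $y^2$, and put
\[
f=w_0+\frac{5\hbar^2}{72x^2},\qquad u=x^{2/3},\qquad v=x^{1/3}p_1,\qquad K=\frac{p_1^2}2+\frac{\alpha y}u .
\]
Here $\cL_1=-w_0'\partial_{p_1}+\frac{\hbar^2}{24}yw_1'''\partial_{p_1}^3-2cy\partial_{p_2}$. For $F,G\in\cK$, with the subscript $p$ denoting $\partial_{p_1}$,
\[
\cL_1(FG)-F\cL_1G-G\cL_1F=\frac{\hbar^2}8\,\delta\bigl(F_{xx}G_{pp}-2F_{xp}G_{xp}+F_{pp}G_{xx}\bigr).
\]
So $\cL_1$ is a derivation modulo exact elements. By \eqref{rec} and $(*)$, $\cL_1F$ is exact for every $F\in\cK$.

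We have $\delta u=2v/(3u)$, $\delta v=2K/(3u)$ and $\delta K=\alpha p_2/u$. Thus $F=4K^2-12\alpha vp_2$ belongs to $\cK$. At $p_2=1$,
\begin{equation}\label{L1F}
\cL_1F=\delta\Bigl(\frac{5\hbar^2K}{9x^2}+\frac{10\hbar^2\alpha y}{9x^{8/3}}-8Kf\Bigr)+\Bigl(8\frac{d(uf)}{du}+24c\,uvy\Bigr)\delta K .
\end{equation}
Use $\sigma=K$ as the parameter on trajectories. Then
\[
u=\frac{2\sigma^3}{27\alpha^2}+A\sigma+B,\qquad v=\frac{3\alpha}2\frac{du}{d\sigma},\qquad \alpha y=u\sigma-\frac{v^2}2 .
\]
The term $uvy$ in \eqref{L1F} has a polynomial primitive in $\sigma$. By Lemma~\ref{abel}, $uf$ is therefore a polynomial in $u$. A translation of $y$ removes the term $u^{-1}$ from $f$, and we obtain
\begin{equation}\label{mid}
V=V_0+cy^2+\gamma y+f(x^{2/3})+T,\qquad f\text{ a polynomial}.
\end{equation}

\subsection{The remaining parameters}

Let $r=\deg f$. By Lemma~\ref{top}(i), neither $y^2$ nor $x^{2r/3}$ with $r\ge1$ can be a dilation limit, even up to a factor. If $c\neq0$, the limit at infinity therefore forces $r=3$. But then \eqref{scal} with $\lambda_0=1$, $\lambda_1=\lambda^3$, $\lambda_2=\lambda^8$ and $\lambda\to\infty$ gives the system \eqref{forced}, contrary to Lemma~\ref{osc}.

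Hence $c=0$. The dilation limit at infinity now gives $f=\beta x^{2/3}$ up to an additive constant, with $\beta=0$ if $\gamma=0$.

Suppose that $\hbar\ne0$ and $T\ne0$. On a polar line $y=kx+b$,
\[
(\partial_y-k\partial_x)(V-T)=\alpha\bigl(1+\tfrac23k^2\bigr)x^{-2/3}+\tfrac23\alpha kb\,x^{-5/3}-\tfrac23\beta k\,x^{-1/3}+\gamma-\frac{5\hbar^2k}{36x^3}.
\]
Lemma~\ref{poles}(i) gives $k^2=-3/2$ and $b=\beta=0$. By Lemma~\ref{poles}(ii),
\[
T=\frac{g_+}{(y-kx)^2}+\frac{g_-}{(y+kx)^2},\qquad
\gamma-\frac{5\hbar^2k}{36x^3}-\frac{5g_-}{8k^3x^3}=0 .
\]
So $\gamma=0$ and $g_-=-\hbar^2/2$. The second line is then also a pole, and the same argument gives $g_+=-\hbar^2/2$. This is the potential \eqref{Vstar}.

\section{Superintegrable nonseparable systems}

\subsection{Potentials without poles}

Let $V=V_0+\beta x^{2/3}+\gamma y$. Replace each operator $Z$ by $x^{-1/6}Zx^{1/6}$, and put $u=x^{2/3}$, $p_u=-i\hbar\partial_u$. For an indeterminate $E$,
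\begin{equation}\label{h}
h=u(H-E)=\tfrac29p_u^2+\beta u^2+\alpha y+u\bigl(\tfrac12p_2^2+\gamma y-E\bigr).
\end{equation}
We write $\equiv$ for congruence modulo the left ideal generated by $h$. Each $Z=\sum Z_jE^j$ is congruent to a unique operator free of $E$, namely $Z(H)=\sum Z_jH^j$. For any Hamiltonian $H'$, the relation $(H'-E)Z\equiv0$ is equivalent to $H'Z(H)=Z(H)H$.

\begin{lemma}\label{poly}
Every integral of $H$, classical or quantum, is congruent to a polynomial in $u,p_u,y,p_2,E$.
\end{lemma}

\begin{proof}
Write $h=\frac29(p_u^2-R)$. By division, an integral is congruent to $a+bp_u$, where $a(u)$ and $b(u)$ take values in a finite-dimensional space of polynomials in $y,p_2,E$. By successive integration they are polynomial in $u^{\pm1/2}$ and $\log u$. The condition of being an integral reads
\[
2a'-i\hbar b''+\{R,b\}=0,\qquad 2b'R+bR'-i\hbar a''+\{R,a\}=0,
\]
where $\{\,,\}$ means $[\,,]/(i\hbar)$ if $\hbar\ne0$. For $\hbar\ne0$ these equations determine $a''$ and $b''$. For $\hbar=0$ they determine $a'$ and $b'$, because multiplication by $R$ is injective even at $u=0$. In both cases the system is regular at $u=0$, so $a$ and $b$ are polynomials in $u$.
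\end{proof}

First let $\beta=\gamma=\hbar=0$. The classical Hamiltonian $H_c$ has the integrals \cite{PW}
\[
X_c=6H_cp_2-p_2^3+6\alpha p_u,\qquad Y_c=(2H_c-p_2^2)^2-8\alpha p_up_2-18\alpha^2u .
\]
By Lemma~\ref{poly} and these formulas, every integral is a polynomial in $H_c,X_c,Y_c,p_2$. Since $p_2$ is not conserved,
\begin{equation}\label{cent}
\text{the integrals of }H_c\text{ form the ring }\C[H_c,X_c,Y_c].
\end{equation}

Next let $\gamma\ne0$ and $\hbar\neq0$. Put $q=y+(\frac12p_2^2-E)/\gamma$. The operators $u,p_u,q,p_2$ generate a Weyl algebra $\cW$, and
\[
h=Q+\frac{\alpha E}\gamma,\qquad Q=\tfrac29p_u^2-\frac{\alpha}{2\gamma}p_2^2+\beta u^2+\gamma uq+\alpha q .
\]
Every element of $\cW[E]$ is congruent to a unique $Z\in\cW$, and $hZ\equiv[Q,Z]$. By Lemma~\ref{poly}, the map $Z\mapsto Z(H)$ is thus an isomorphism from the centralizer of $Q$ in $\cW$ onto the algebra of integrals of $H$. As $Q$ is quadratic, the Weyl symbols of this centralizer are the polynomial integrals of the affine flow of $Q$. The eigenvalues $\pm\mu_1,\pm\mu_2$ of that flow satisfy
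\[
\mu^4+\tfrac89\beta\mu^2+\tfrac49\alpha\gamma=0 .
\]

If $\mu_1/\mu_2\notin\mathbb Q$, the polynomial integrals are generated by the two actions. If $\mu_1=\pm\mu_2$, the flow has Jordan blocks, since the matrix expressing $(\ddot u,\ddot q)$ through $(u,q)$ is not scalar. A polynomial integral is then annihilated by both the semisimple and the nilpotent part. In either case at most two integrals are independent, the centralizer has at most quadratic growth, and $H$ is not superintegrable.

If $\mu_1/\mu_2=m/n$ with coprime $m>n\ge1$, the two actions and a resonant monomial of degree $m+n$ are independent. So $H$ is superintegrable, with integrals of orders at most $4$ and $2(m+n)$. These potentials are
\begin{equation}\label{Vmn}
V_{m,n}=V_0+3(m^2+n^2)\kappa\,x^{2/3}+\frac{16m^2n^2\kappa^2}{\alpha}\,y,\qquad \kappa\in\mathbb R\setminus\{0\}.
\end{equation}
Integrable extensions of the Holt potentials with related terms are reviewed in \cite{Hie87}.

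\subsection{The potential with poles}

Let $\hbar\neq0$, and let $H_*$ be the Hamiltonian with potential \eqref{Vstar}. We intertwine it with $H_0$, using \eqref{h} with $\beta=\gamma=0$. Put
\[
z=\frac{2y}3,\quad \lambda=\frac{27\alpha}{4\hbar^2},\quad \varepsilon=\frac{9E}{2\hbar^2},\quad a=\partial_u,\quad b=\partial_z,\quad \tau_\pm=2u^3\pm3z^2 .
\]
Up to the factor $-2\hbar^2/9$, the operators $u(H_0-E)$ and $u(H_*-E)$ are
\[
\ell=a^2+u(b^2+\varepsilon)-\lambda z,\qquad \ell_*=\ell-\frac{6u\tau_-}{\tau_+^2}.
\]
With $\theta=ua+zb-1$ we have
\begin{equation}\label{conj}
\tau_+\,\ell_*\,\tau_+^{-1}=\ell-\frac{12u}{\tau_+}\,\theta .
\end{equation}
Define
\begin{align*}
A_1&=b^3+3\varepsilon b+3\lambda a, & G_1&=(zb-ua)b+\lambda u^2,\\
A_2&=(b^2+3\varepsilon)(b^2-\varepsilon)+4\lambda ab-2\lambda^2u, & G_2&=(zb-ua)(b^2-\varepsilon)+2\lambda u^2b+\lambda za .
\end{align*}
From $[\ell,u]=2a$, $[\ell,z]=2ub$, $[\ell,a]=-b^2-\varepsilon$ and $[\ell,b]=\lambda$ we obtain $[\ell,A_j]=0$ and
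\begin{align*}
\ell G_1&\equiv u(5b^3+3\varepsilon b+3\lambda a),\\
\theta G_1&\equiv (z^2+u^3)b^3+u^3(\varepsilon b+\lambda a),\\
\ell G_2&\equiv u\bigl[(5b^2+3\varepsilon)(b^2-\varepsilon)+8\lambda ab+2\lambda^2u\bigr],\\
\theta G_2&\equiv \bigl[z^2b^2+u^3(b^2+\varepsilon)\bigr](b^2-\varepsilon)+\lambda(2u^3+z^2)ab+\lambda^2uz^2 .
\end{align*}
Hence $\tau_+\ell G_j-12u\theta G_j\equiv-u\tau_-A_j$. By \eqref{conj}, this says that $\ell_*(A_j-6\tau_+^{-1}G_j)\equiv0$.

Substitute $H_0$ for $E$, on the right, in
\[
M_1=-\frac{8i\hbar^3}{27}\Bigl(A_1-\frac6{\tau_+}G_1\Bigr),\qquad M_2=\frac{16\hbar^4}{81}\Bigl(A_2-\frac6{\tau_+}G_2\Bigr),
\]
and undo the conjugation by $x^{1/6}$. We get operators of orders three and four with
\begin{equation}\label{inter}
H_*M_j=M_jH_0 .
\end{equation}
In Cartesian coordinates the first one is
\[
M_1=X_0+\frac{i\hbar}{3x^2+2y^2}\bigl(6xp_1p_2-4yp_2^2+18\alpha x^{4/3}+i\hbar p_2\bigr).
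\]
We can now state the main results.

\begin{theorem}\label{T1}
Let $\alpha\hbar\ne0$. The Hamiltonian
\[
H_*=\frac12(p_1^2+p_2^2)+\frac{\alpha y}{x^{2/3}}-\frac{5\hbar^2}{72x^2}+\frac{2\hbar^2(3x^2-2y^2)}{(3x^2+2y^2)^2}
\]
is superintegrable, with the Hermitian integrals
\[
X=M_1M_1^\dagger,\qquad Y=M_1M_2^\dagger+M_2M_1^\dagger
\]
of orders six and seven. Every integral of order at most five is a polynomial in $H_*$. In particular, the Schr\"odinger equation does not allow separation of variables.
\end{theorem}

\begin{proof}
By \eqref{inter} and its adjoint, $X$ and $Y$ commute with $H_*$. Give $x,y$ degree $6$ and $p_1,p_2$ degree $1$. Then $H_c,X_c,Y_c,L_3$ have degrees $2,3,4,7$, and each quantum correction lowers the degree by at least $7$. The parts of highest degree of $M_1$ and $M_2$ are $X_c$ and $Y_c-16H_c^2$. Those of $H_*,X,Y$ are therefore
\[
H_c,\qquad X_c^2,\qquad 2X_c(Y_c-16H_c^2).
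\]
These are algebraically independent, which proves superintegrability.

We next claim that a homogeneous integral of $H_c$ of order at most five has order equal to its degree. The relations among the leading parts of $H_c,X_c,Y_c$ are generated by the irreducible polynomial
\[
\Gamma=(X_c^2-32H_c^3+6H_cY_c)^2-Y_c^3 .
\]
As a function, $\Gamma$ is a nonzero integral of degree $12$ and of order less than $12$. Its leading part must therefore be $L_3$ times a quintic in $\bp$, so its order is six. By \eqref{cent}, an integral of order at most five is a polynomial in $H_c,X_c,Y_c$ not divisible by $\Gamma$. The claim follows.

Let $Z$ be an integral of $H_*$ of order $N\le5$ that is not a polynomial in $H_*$. After subtracting such a polynomial, we may assume that $Z_N$ is not a multiple of a power of $\bp^2$. The potential is a sum of homogeneous terms, and $\ker\cD$ consists of polynomials. By descending induction on the order, $Z$ is thus a finite sum of generalized eigenfunctions of the Euler operator of our grading, with integer eigenvalues.

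The component with the largest eigenvalue is an integral of $H_c$. By the claim its degree is at most $N$, whereas every term of $Z_N$ has degree at least $N$. So $Z_N$ is the leading part of that component. Up to a factor, $Z_N$ is therefore one of
\[
3p_1^2p_2+2p_2^3,\qquad p_1^4+C(\bp^2)^2,\qquad \bp^2(3p_1^2p_2+2p_2^3).
\]
In the second equation of \eqref{three}, replace $\bp$ by $(\partial_y,-\partial_x)$, acting on the coefficients. The left side vanishes, and we obtain respectively
\[
V_{yyy}=0,\qquad V_{xyyy}=0,\qquad \Delta V_{yyy}=0 .
\]
None of these holds for $V_*$, because its polar lines $3x^2+2y^2=0$ are neither isotropic nor parallel to an axis.
\end{proof}

\begin{theorem}\label{T2}
Let $\hbar\ne0$, and let $V$ be a real potential, rational in $y$ and analytic in $x$, outside the case \eqref{excl}. Suppose that $V$ is neither rational in $(x,y)$ nor of the form $V_1(x)+V_2(y)$. Then $H$ is superintegrable, with integrals of any orders that are rational in $y$, if and only if $V$ is one of
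\[
V_0,\qquad V_{m,n},\qquad V_*,
\]
up to a translation, the reflection $x\to-x$ and an additive constant. None of these systems allows separation of variables. The orders needed for the family $V_{m,n}$ are unbounded.
\end{theorem}

\begin{proof}
The list follows from Sections 3 and 4.1, and its members are superintegrable by \cite{PW}, Section~4.1 and Theorem~\ref{T1}.

The compatibility condition for a second order integral is linear in $V$ and has polynomial coefficients. If $V_{m,n}$ satisfied a nontrivial such condition, then so would the term $yx^{-2/3}$ alone, as one sees by sorting the powers of $x$ modulo integers. This contradicts \eqref{cent}. The same applies to $V_0$.

Finally, fix $\alpha$ and $\beta\neq0$ and let $m/n$ tend to an irrational number. If the orders stayed bounded, Lemma~\ref{lim} would make the limiting potential superintegrable, contrary to Section~4.1.
\end{proof}

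The beginning of Section~3.2 is valid for $\hbar=0$ as well. Applied with $e=2$, Lemma~\ref{top}(ii) answers the question left open in \cite{PW}.

\begin{corollary}
For $c\ne0$ and any analytic $w_0$, the potential $x^{-2/3}(a+by+cy^2)+w_0(x)$ is not superintegrable, in classical or in quantum mechanics.
\end{corollary}

\section{Conclusion}

The classical system $H_c$ has two superintegrable quantum counterparts in our class. In $H_0$ the integrals of orders three and four survive quantization. In $H_*$ neither does, and the first nontrivial integral is a quantization of $X_c^2$. A search through the determining equations of order five or less would therefore not even detect that $H_*$ is integrable.

We have not classified all nonseparable quantum superintegrable systems in $E_2$. Among potentials rational in $y$, three things remain open: the case \eqref{excl}, integrals that are not rational in $y$ when $T\ne0$, and the potentials rational in both coordinates. By Lemma~\ref{poles}, the last problem is closely related to the classification of affine locus configurations \cite{CFV,BC}. We also do not know whether the lowest order of a nontrivial integral can be arbitrarily large for a superintegrable system in $E_2$.

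\section*{Appendix: Proofs of Lemmas \ref{top}, \ref{abel} and \ref{osc}}

\begin{proof}[Proof of Lemma~\ref{top}]
\emph{Step 1: the inverse function of $w$.} The substitution $y\to1+\epsilon y$, $p_2\to\epsilon p_2$ with $\epsilon\to0$ shows that $\delta$ remains large when $e$ is replaced by $0$. For $e=0$ the solutions are polynomial in $y$. Those independent of $y$ are polynomials in $p_2$ and $K=\frac12p_1^2+w$, and have only quadratic growth. So some solution depends on $y$, and after differentiating in $y$ we may take it linear in $y$. Extracting a power of $p_2$, we get a polynomial $A\ne0$ and a function $B(x,p_1)$, polynomial in $p_1$, with $\dot B=A(K)$ along $\ddot x=-w'$.

Normalize $w=0$ at a point where $w'\ne0$, and let $x(w)$ be the inverse function. Integrating from this point to the turning point and back gives
\[
\int_0^K\frac{x'(w)\,dw}{\sqrt{K-w}}=\sqrt K\,R(K),
\]
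with $R$ rational and regular at $0$. This Abel transform sends $w^i$ to a nonzero multiple of $K^{i+1/2}$, so it is injective. It sends $(w-s)^{-3/2}$ to a nonzero multiple of $\sqrt K/(K-s)$, and differentiation in $s$ produces the higher poles. Hence
\begin{equation}\label{xw}
x'(w)=P_0(w)+\sum_{i=1}^r(w-s_i)^{-3/2}P_i\Bigl(\frac1{w-s_i}\Bigr),
\end{equation}
with distinct $s_i$ and polynomials $P_i$, nonzero for $i\ge1$. This implies (i).

\emph{Step 2: pure powers.} Let $e\ge1$ and $w=x^a$, with $a\ne1$ as in (i). We show that $\delta$ can be large only for $(a,e)=(-\frac23,1)$.

Fixing $p_2$ generically gives two independent integrals of $\ddot x=\epsilon t^ex^{a-1}$, polynomial in $t$ and $\dot x$. So the space $\cK_N$ of integrals of degree at most $N$ in $(t,\dot x)$ has dimension at least $CN^2$. The symmetry
\[
S=t\partial_t+\kappa x\partial_x+(\kappa-1)\dot x\,\partial_{\dot x},\qquad \kappa=\frac{e+2}{2-a}\ge\frac34,
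\]
acts on $\cK_N$. The coefficient of the highest power of $\dot x$ in an integral is independent of $x$. So $S$ is triangular with respect to the leading monomials $\dot x^it^j$, with eigenvalues $j+(\kappa-1)i$. These are rational and take $O(N)$ values.

If $\kappa\ne1$ there is a solution $x=x_1t^\kappa$, with variations $t^{\rho_\pm}$, where $\rho(\rho-1)=(a-1)\kappa(\kappa-1)$. Integrals are holomorphic functions on the space of nearby solutions. Filtering by the order of vanishing shows that the eigenvalues of $S$, with multiplicity, are among the numbers
\[
n_+(\kappa-\rho_+)+n_-(\kappa-\rho_-),\qquad n_\pm=0,1,2,\dots
\]
If $\rho_+-\rho_-\notin\mathbb Q$, only those with $n_+=n_-$ are rational, and they are distinct. This would give $\dim\cK_N=O(N)$. Hence
\[
(2-a)^2(\rho_+-\rho_-)^2=(2-a)^2-4(1-a)(e+2)(e+a)
\]
is the square of a rational number. For $-\frac25\le a\le\frac12$ it is at most $13a^2-4a-8<0$. For $a=-\frac23$ and $e\ge2$ it is negative. For $a=-2$ it equals $64-12e^2$, which excludes every $e\ne2$.

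The case $a=-2$, $e=2$ is the only one with $\kappa=1$. Since $\dim\cK_N>N+1$ for large $N$, there is an eigenvector of $S$ with eigenvalue $j>0$. It is a Laurent polynomial in $x$. For the grading $\deg\dot x=1$, $\deg t=-1$, its top part is an integral of free motion, so up to a factor it is $F=\dot x^i(x-t\dot x)^j$ with $i\ge0$. The next equation requires $t^2x^{-3}\partial_{\dot x}F$ to have no residue at $x=0$ along free trajectories. That residue is a nonzero multiple of $i+3j$, a contradiction.

\emph{Step 3: general $w$.} By Lemma~\ref{lim}, largeness persists under analytic continuation of $w$, under affine changes of $x$ and $w$, and in limits. A zero of \eqref{xw}, or a nonconstant $P_0$, would give a limit $x^{1/n}$ with $n\ge2$. So neither occurs, and $w$ is linear if $r=0$.

If $r\ge1$, the limits at the points $s_i$ show that $e=1$ and that $x'$ grows exactly like $(w-s_i)^{-5/2}$. The product of the $2^r$ branches of $x'$ is then a rational function without finite zeros, of degree $-\frac52r2^r$. So $P_0=0$. The limit at $w=\infty$ now shows that every branch decays exactly like $w^{-5/2}$. Hence $r=1$ and $x'^2=C(w-s_1)^{-5}$, which is (ii).
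\end{proof}

\begin{proof}[Proof of Lemma~\ref{abel}]
Rescale $\sigma$ so that $C=1$, and put $\pi(\xi)=\xi^n-n\xi+n-1$. Define a holomorphic germ $\Xi$ by $\pi(\Xi(\eta))=\eta^2$ and $\Xi(0)=1$. Fix $u_0$. For small $z$ and large $s$, the arc
\[
u=u_0-z^2+\zeta^2,\qquad \sigma=s\,\Xi(\zeta s^{-n/2}),\qquad \zeta\in[-z,z],
\]
lies on the curve $u=u_0-z^2+s^n\pi(\sigma/s)$, which belongs to our family. Let $\sum c_k\eta^{2k}$ be the even part of $\Xi^j\Xi'$. Along the arc,
\[
\int\phi(u)\sigma^jd\sigma=\sum_kc_k\,s^{j+1-n(k+1/2)}\Phi_k(z),\qquad
\Phi_k(z)=\int_{-z}^z\phi(u_0-z^2+\zeta^2)\,\zeta^{2k}d\zeta .
\]
This integral equals the increment of $G$ divided by $J$. Both endpoints have $u=u_0$, so the increment and $J\neq0$ are Laurent series in $s^{-1/2}$ with coefficients polynomial in $z$. Hence each $c_k\Phi_k$ is rational.

Infinitely many $c_k$ are nonzero. Otherwise $(\Xi(\eta)^{j+1}-\Xi(-\eta)^{j+1})^2$ would be a nonzero polynomial in $\eta^2$. The critical points of $\pi$ are simple and have distinct values, so its monodromy group is the full symmetric group. The $(j+1)$th powers of any two roots of $\pi(\xi)=\eta^2$ would then have the same nonzero difference up to sign. This is impossible for three roots.

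Since $d\Phi_k/d(z^2)=(k-\frac12)\Phi_{k-1}$, all the $\Phi_k$ are rational. A pole of $\Phi_0$ at $z\ne0$ would produce a logarithm in some $\Phi_k$, so $\Phi_0$ is a polynomial. The map $\phi\mapsto\Phi_0$ sends $(u-u_0)^i$ to a nonzero multiple of $z^{2i+1}$. Hence $\phi$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{osc}]
Suppose that the vector field is large. By rescaling $y$, it is then large for every $\epsilon\ne0$, with the same constant. Put $\tau=e^{2i\omega t}$ and $x=\tau^{-1/2}\chi$. Then \eqref{forced} becomes
\[
\chi''(\tau)=\bigl(\epsilon_+\tau^k+\epsilon_-\tau^{-k-4/3}\bigr)\chi^{-5/3},\qquad k=\frac{\omega'}{2\omega}-\frac23 .
\]
Here $\epsilon_\pm$ are proportional to $\epsilon$ times the two amplitudes of $y$. We choose the sign of $\omega'$ so that $\operatorname{Re}k\ge-\frac23$.

For small $\epsilon$, continue the solutions near $\chi_0=1-\tau$ along a Pochhammer loop around $\tau=0$ and $\tau=1$. This defines a map of phase space that is close to the identity and fixes $y$ and $p_2$. By successive integration, the integrals are polynomial in $y,p_1,p_2,x^{\pm1/3},\log x$. The loop has winding number zero about both points, so the map preserves them.

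If the map were $\mathrm{id}+\epsilon^l\xi+\cdots$ with $\xi\ne0$, then by Lemma~\ref{lim} the field $\xi$ would annihilate three independent integrals of the system with $\epsilon=0$. It would be parallel to the flow, which is impossible since $\xi y=0$. So the map is the identity, and the solutions close up along the loop.

In particular $\oint\chi_0\chi''d\tau=0$, where $\oint$ now denotes the integral over the loop. The coefficient of $\epsilon_+$ is $\oint\tau^k(1-\tau)^{-2/3}d\tau$, a nonzero multiple of $1/\bigl(\Gamma(-k)\Gamma(k+\frac43)\bigr)$. Hence $k$ is a nonnegative integer.

Write $\chi=\chi_0+\epsilon_+\chi_++\epsilon_-\chi_-+\cdots$. The coefficient of $\epsilon_+\epsilon_-$ is
\[
-\tfrac53\oint(\chi_+''\chi_-+\chi_-''\chi_+)\,d\tau=-\tfrac{10}3\oint\chi_-''\chi_+\,d\tau .
\]
It is unchanged when a linear function is added to $\chi_+$. Expanding $\tau^k=(1-\chi_0)^k$ and integrating twice, we find that it is a nonzero multiple of
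\[
\sum_{i=0}^k(-1)^i\binom ki\frac{B(-k-\frac13,\,i-\frac13)}{(i-\frac23)(i+\frac13)},
\]
where $B$ is the beta function. The first term is nonzero, and the ratio of consecutive terms is
\[
\frac{(k-i)(i-\frac23)(i-\frac13)}{(i+1)(i+\frac43)(k-i+\frac23)}>0,\qquad 0\le i<k .
\]
So the sum does not vanish, a contradiction.
\end{proof}

\end{document}
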